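# Wall-pumped micro-channel atomic magnetometer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the quantum-noise limits of a rubidium magnetometer in an uncoated micro-channel, including all diffusion modes and the nuclear spin. Faraday readout obeys a bound set by the torsional rigidity of the channel, even with measurement-induced spin squeezing. A steady uniform pump misses the wall-limited value of this bound by at least a factor 27/4 in noise power. Pumping only a thin layer at the walls attains it asymptotically. For a 2.25 mm³ channel with 0.75 amg of nitrogen at 150 °C, the calculated spin and photon noise is at most 4.5 fT/√Hz with a single probe pass, against a bound of 2.3 fT/√Hz. We then show that counting spin excitations inside the pumped layer surpasses the Faraday bound. As the optical depth grows, the wall contribution vanishes and the sensitivity comes within a factor $2/\sqrt3$ of the limit for any quantum strategy. These results are theoretical and assume ideal control of the light and field pulses.

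---

Optically pumped magnetometers (OPMs) with microfabricated cells [1] have reached 5–18 fT/√Hz in cavities of millimeter size [2–4]. Narrower cavities bring the atoms closer to a microfluidic sample, but also closer to the walls, which destroy their polarization. The usual sensitivity estimate accounts for this by adding the decay rate of the lowest diffusion mode to the collisional rates. It does not tell us how much of the resulting noise is unavoidable.

Femtosecond laser writing and etching has made this a practical question. Zanoni *et al.* [5] operated a zero-field OPM in a buried $0.5\times0.5\times9$ mm³ channel at 96 °C and measured about 1 pT/√Hz. They projected an atomic-noise limit of 36.6 fT/√Hz for their 0.75 amg nitrogen fill, and 18.3 fT/√Hz for 7.1 amg. Laser-welded cells have since been reported, with a sensitivity of 9 pT/√Hz [6].

Existing theory treats hyperfine-resolved spin noise for motionless atoms [7] and cavity-enhanced readout with a single relaxation rate [8]. For exponential relaxation, nondemolition measurement is known to give only a bounded advantage [9]. Diffusion is known to shape spin noise and to shorten the life of squeezing [10,11]. Pumping a sub-volume and letting the polarization diffuse into the probe has been used to reduce light shifts and broadening [12,13]. Here we find the optimum over all pump profiles, probe profiles and timings for Faraday readout, and show that pumping at the walls attains it when wall relaxation dominates. We then construct a readout that goes beyond it. To our knowledge these results are new.

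We consider ⁸⁷Rb of density $n$ in a channel of side $d=0.5$ mm and length $l=9$ mm along $z$. Its volume is $V$ and it holds $N=nV$ atoms. The pump polarizes the atoms along $y$, a weak uniform field $B$ points along $x$, and a far-detuned probe travels along $z$. The electron spin relaxes at the rate $R=R_{\rm op}+R_{\rm pr}+R_{\rm sd}$, due to pumping, probing and spin-destruction collisions.

We use the standard spin-temperature description of rapid spin exchange [14]. The electron polarization $P=2\langle S_y\rangle$ fixes the total spin $\langle F_y\rangle=qP/2$, where $q=2(3+P^2)/(1+P^2)\ge4$. With $f$ the density of $F_z$,

$$\partial_t(qP)=D\nabla^2(qP)+R_{\rm op}-RP, \tag{1}$$

$$\partial_t f=D\nabla^2f-\frac Rq f+\frac{\gamma n}{2}PB+\xi. \tag{2}$$

Here $D$ is the diffusion constant, $\gamma=1.761\times10^{11}\ {\rm s^{-1}T^{-1}}$ is the electron gyromagnetic ratio, and $P=f=0$ on the walls. The Langevin force $\xi$ is Gaussian and white in time. As shown in Appendix A, for any weight $u$ that vanishes on the walls, $\int u\xi$ has correlation function $(n/2)Q[u]\,\delta(t-t')$, with

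$$Q[u]=\int\left(qD|\nabla u|^2+Ru^2\right). \tag{3}$$

Integrals without a differential are over volume. For an unbiased estimate $\hat B$ obtained in a long time $t$, we define $S_B=2t\,{\rm Var}\,\hat B$. This is the one-sided equivalent magnetic noise at low frequency, and $\sqrt{S_B}$ is the sensitivity.

Our first result is a limit on Faraday readout. Let $\psi$ solve $-\nabla^2\psi=1$ with $\psi=0$ on the walls, and let $J=\int\psi$ be the torsional rigidity of the cell [15]. In Appendix B we prove that every estimate based on observing $f$ obeys

$$S_B\ge S_{\rm w}+S_0,\qquad S_{\rm w}=\frac{16D}{\gamma^2nJ},\qquad S_0=\frac{4R_{\rm sd}}{\gamma^2N}. \tag{4}$$

This holds for any cell shape and for any prescribed dependence of the pump and probe on position and time. It allows imaging detectors, cavities, squeezed light and measurement-induced spin squeezing. For a long square channel $J\simeq0.0351\,d^4l$, and in the present cell at 96 °C the wall term $S_{\rm w}$ is about 70 times the bulk term $S_0$.

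Conventional continuous pumping cannot reach this limit. If the pump is uniform and the vapor is in steady state, then for every pump power and probe profile

$$S_B\ge\frac{27}{4}S_{\rm w}, \tag{5}$$

even with noiseless detection. The factor reflects the compromise between polarization and pump broadening, familiar from single-rate models [16]. Appendix B proves it for the nonlinear diffusion problem.

The compromise can be avoided because an atom close to a wall is about to lose its transverse spin, or has just lost it. Pumping such an atom erases little information. We therefore saturate the pumping in a layer of thickness $\delta$ along the walls and leave the core $W$, of side $a=d-2\delta$, free of pump light. The boundary conditions on the core become $P=1$ and $f=0$. Atoms now enter it fully polarized and suffer no pump broadening inside it.

A uniform probe and a single polarimeter suffice. Let $\mathcal D$ be the resonant optical depth of the probe, multiplied by the detection efficiency and by any cavity enhancement. Let $J_W$ be the torsional rigidity of the core, and put $\alpha=(R_{\rm sd}+R_{\rm pr})a^2/(8\pi^2D)$. For $1.46\,\alpha<1$, Appendix C gives

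$$S_B\le\frac{16D}{\gamma^2nJ_W}\left[\frac{1}{(1-1.46\,\alpha)^2(1-\alpha)^4}+\frac{2DV}{\mathcal D R_{\rm pr}J_W(1-\alpha)^8}\right]. \tag{6}$$

The two terms are spin noise and photon shot noise. Both include depolarization by the probe.

Now let $\delta\to0$ and $\mathcal D\to\infty$, with $R_{\rm pr}\propto\mathcal D^{-1/2}$. The right side of Eq. (6) becomes $S_{\rm w}[1+O(R_{\rm sd}d^2/D)]$. The wall term in Eq. (4) is therefore sharp, and wall pumping recovers the full factor 27/4 in the wall-dominated limit. With the actual $R_{\rm sd}$ at 96 °C, this limiting sensitivity is within about 7% of the lower bound.

Equation (4) is a property of the readout and can be surpassed. A Faraday measurement must use a weight that falls to zero at the walls, and atoms diffusing across the gradient of that weight add noise. This noise disappears if the atoms in the gradient contribute exactly zero to the measured quantity.

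We therefore assign to each atom the excitation number $m=2-F_y\in\{0,\dots,4\}$, which vanishes for a pumped atom. The total $M=\sum_i m_i$ is conserved by spin exchange and by diffusion within $W$. It can be measured nondestructively through the phase of circularly polarized light (Appendix D). Adapting the two-pulse nondemolition method [10,17], we use the following cycle:

1. Pump all atoms, rotate them from $y$ to $z$, and repump those outside an inner box $K$. The faces of $K$ lie a distance $g$ inside those of $W$.
2. Measure $M$.
3. Wait for a time $\tau$, keeping the wall layer pumped.
4. Measure $M$ again and take the difference.

The field changes $M$ linearly in time. Diffusion changes it only when an excitation crosses the gap $g$, which is exponentially unlikely if $g\gg s=\sqrt{D\tau}$. With $|K|$ and $\Sigma_K$ the volume and surface area of $K$, and $R_{\rm se}$ the spin-exchange rate, define

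$$\epsilon=\frac{\Sigma_K}{V}\int_g^\infty{\rm erfc}\Big(\frac{x}{2s}\Big)dx,\qquad \chi=\frac{|K|}{V}-\epsilon-(R_{\rm se}+R_{\rm sd})\tau. \tag{7}$$

For $\chi>0$, and to leading order in $R_{\rm sd}\tau$ and $\mathcal D^{-1/2}$, we obtain

$$S_B\le\frac{S_0}{\chi^2}\left[3-2\chi+\frac{16\epsilon+21\,\mathcal D^{-1/2}}{R_{\rm sd}\tau}\right]. \tag{8}$$

The derivation does not need the spin-temperature approximation. Take $\delta\to0$, $\tau\propto\mathcal D^{-1/3}$ and $g=2s\sqrt{\ln\mathcal D}$. As $\mathcal D\to\infty$, $\chi\to1$ and the last term vanishes, so the right side tends to $S_0$.

A general theorem on depolarizing channels [18,19] supplies a nearly matching lower bound. The infimum over all quantum strategies in the diffusion model thus satisfies

$$\frac34S_0\le\inf S_B\le S_0. \tag{9}$$

Neither side depends on the walls. At fixed density and length, the limiting sensitivity scales as $1/d$, whereas that of Faraday readout scales as $1/d^2$.

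Table I evaluates these results for the geometry and gas fill of Ref. [5]. We use its operating temperature and the highest temperature at which its type of seal was leak-tested. A single probe pass with 90% efficiency gives $\mathcal D=1.6$ at 96 °C and $\mathcal D=35$ at 150 °C. Reaching $\mathcal D=35$ at 96 °C would need a cavity [8].

**Table I.** Calculated sensitivity in fT/√Hz. The finite-depth entries use $\delta=20$ µm. Inputs are given in the appendices.

| Scheme | 96 °C | 150 °C |
|---|---|---|
| Uniform steady pump, any optical depth, Eq. (5) | ≥ 26 | ≥ 5.9 |
| Wall pumping, single pass, Eq. (6) | ≤ 52 | ≤ 4.5 |
| Wall pumping, $\mathcal D=35$, Eq. (6) | ≤ 20 | ≤ 4.5 |
| Any Faraday readout, Eq. (4) | ≥ 10.4 | ≥ 2.3 |
| Excitation counting, $\mathcal D=10^7$, Eq. (8) | ≤ 8.6 | not evaluated |
| Excitation counting, ideal limit $\sqrt{S_0}$ | 1.25 | 0.34 |
| Any quantum strategy, Eq. (9) | ≥ 1.08 | ≥ 0.29 |

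An all-glass cell offers a way to form the pumped layer. Light sheets traveling along $y$ cover the two side walls and the end windows. Sheets traveling along $x$ cover the top and bottom, and are flashed between two magnetic $\pi$ pulses about $\hat x+\hat y$. A $\pi$ pulse rotates both hyperfine levels alike [20], so the pair leaves the core unchanged. A sheet of 8 µm waist stays collimated across the channel, and atoms diffuse only about 4.5 µm between flashes 1 µs apart.

Our equations idealize these operations as instantaneous and complete, with sharp edges and no stray light. In particular, the magnetic pulses must occupy a fraction of the time well below the ratio of the wall rate to $R_{\rm se}$. This ratio is 0.4 at 96 °C and 0.02 at 150 °C. The spin-temperature description behind Eqs. (4)–(6) is correspondingly good at 150 °C and marginal at 96 °C. Technical and environmental noise are excluded. Pulsed uniform pumping obeys Eq. (4) but is not covered by Eq. (5), and we claim no advantage over it at finite optical depth.

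In summary, we have found the wall-limited optimum of Faraday magnetometry, a pumping geometry that attains it, and a readout that removes the wall term altogether. Wall pumping gives a calculated noise about 200 times below the value measured in Ref. [5] and four times below its best projection. Part of this gain comes from the higher temperature and from excluding technical noise; the comparisons at equal conditions are those of Table I. We have built no device, so the measured record is not improved here. Excitation counting is a result of principle, since the optical depth at which our bound shows an advantage is far beyond present micro-cells.

## Data Availability Statement

No experiments or simulations were performed. All numerical values follow from the formulas and constants given here.

## Appendix A: Noise sources, optical depth and collisional rates

Under a Markov generator $\mathcal L$ acting on observables, the Langevin force on $O$ has strength $\langle\mathcal L(O^2)-\{O,\mathcal LO\}\rangle$. We apply this to $O=\sum_i u(\mathbf r_i)A_i$, where $A$ is a component of $\mathbf F$, up to sign and an additive constant.

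- Diffusion gives $2D|\nabla u|^2\langle A^2\rangle$ per atom, the diffusion noise studied in Ref. [11].
- Spin destruction and probe scattering replace the electron by an unpolarized one and leave the nucleus unchanged [14]. At rate $R$ this gives $\mathcal LF_z=-RS_z$ and $\mathcal LF_z^2=-2RI_zS_z$, hence the strength $2RS_z^2=R/2$. The same holds for every component. Pumping along $y$ also gives $R/2$ for $F_z$.
- Spin exchange and the hyperfine interaction conserve the total $\mathbf F$ at each point and give nothing.
- The walls give nothing, because $u$ vanishes there.

In the state $\propto e^{\beta F_y}$, with $P=\tanh(\beta/2)$, the ladder operators about $y$ obey $\langle F_+F_-\rangle=e^\beta\langle F_-F_+\rangle$. The difference of these two averages is $qP$, so their sum is $q$ and $\langle F_z^2\rangle=q/4$. This gives Eq. (3).

Consider a D₁ probe with detuning $\Delta$ much larger than the optical half-width $\Gamma$ and the hyperfine splitting. Its cross section is $\sigma=\sigma_0\Gamma^2/\Delta^2$. If it fills the channel with photon flux $\Phi$, then $R_{\rm pr}=\sigma\Phi/d^2$ and the mean rotation angle is $(\sigma\Delta/\Gamma d^2)\int f/q$. At efficiency $\eta$ the angle has white noise of strength $1/(4\eta\Phi)$. Referred to the total electron spin $\int f/q$, this strength is

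$$\frac{N}{4\mathcal DR_{\rm pr}},\qquad\mathcal D=\eta n\sigma_0l. \tag{A1}$$

The 13.5 GHz full linewidth of Ref. [5] gives $\sigma_0=r_ecf_{\rm osc}/(6.75\ {\rm GHz})=4.28\times10^{-13}$ cm².

We take the remaining constants from the same work. The diffusion constant is $0.12$ cm²/s at 1 amg and 273 K, and scales as the square root of temperature at fixed density. The cross sections are $1.9\times10^{-14}$ cm² for spin exchange, $1.6\times10^{-17}$ cm² for Rb–Rb spin destruction and $10^{-22}$ cm² for Rb–N₂ spin destruction. With saturated vapor densities we find:

| | $n$ (cm⁻³) | $D$ (cm²/s) | $R_{\rm sd}$ (s⁻¹) | $R_{\rm se}$ (s⁻¹) |
|---|---|---|---|---|
| 96 °C | $4.64\times10^{12}$ | 0.186 | 126 | $3.74\times10^3$ |
| 150 °C | $1.01\times10^{14}$ | 0.199 | 204 | $8.7\times10^4$ |

The lowest-mode wall rate at 96 °C is $\pi^2D(2/d^2+1/l^2)=1.47\times10^3$ s⁻¹. The preprint of Ref. [5] quotes a value ten times larger for this expression. Its measured half-width of 91 nT corresponds to at most $4\times10^3$ s⁻¹, which supports the smaller value.

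For a box of side $a$ and length $L$, a transverse sine expansion of $\psi$ gives

$$J=\sum_{i,j\ {\rm odd}}\frac{64a^2}{\pi^4i^2j^2k_{ij}^2}\left[L-\frac{2}{k_{ij}}\tanh\frac{k_{ij}L}{2}\right],\qquad k_{ij}=\frac\pi a\sqrt{i^2+j^2}.$$

For $L\gg a$ this equals $0.035144\,a^4(L-ca)$ with $0.42<c<0.451$. Hence $J\le1.931\times10^{-7}$ cm⁵ for the cell, and $J_W\ge1.377\times10^{-7}$ cm⁵ for $\delta=20$ µm. Comparison with the infinite square prism gives $\psi\le0.0737a^2$.

## Appendix B: Sensitivity limits of Faraday readout

Probe back-action rotates spins about $z$ and does not change $f$. A Faraday record is therefore a function of the total force $\gamma nPB/2+\xi$, and of initial and detection noise that are independent of $B$ and $\xi$. It cannot carry more Fisher information than the force itself. For a white Gaussian force whose mean is linear in $B$, that information is

$$\mathcal I=\int_0^t dt'\,\sup_u\frac{\left(\frac{\gamma n}{2}\int Pu\right)^2}{\frac n2Q[u]}. \tag{B1}$$

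The Cramér–Rao inequality gives $S_B\ge2t/\mathcal I$.

Since $|P|\le1$, we have $|\int Pu|\le\int|u|=\int\nabla\psi\cdot\nabla|u|$. The Cauchy–Schwarz inequality then gives both $(\int Pu)^2\le J\int|\nabla u|^2$ and $(\int Pu)^2\le V\int u^2$. Using $q\ge4$ and $R\ge R_{\rm sd}$, at every instant

$$Q[u]\ge\left(\frac{4D}{J}+\frac{R_{\rm sd}}{V}\right)\Big(\int Pu\Big)^2.$$

Substitution in Eq. (B1) proves Eq. (4).

For Eq. (5), let $H=-4D\nabla^2$ with zero boundary values. Put $G=qP/4\ge P\ge0$ and $\Theta=\int H^{-1}1=J/4D$, and define

$$b_1=\int PH^{-1}P,\qquad b_2=\frac1{R_{\rm op}}\int P^2.$$

Applying Cauchy–Schwarz to each term of $Q[u]\ge\int uHu+R_{\rm op}\int u^2$ gives

$$Q[u]\ge\left(b_1^{-1}+b_2^{-1}\right)\Big(\int Pu\Big)^2.$$

In steady state Eq. (1) implies $HG+R_{\rm op}P\le R_{\rm op}$. Multiply by $H^{-1}P$, which is nonnegative by the maximum principle, and integrate. Since $\int GP\ge\int P^2$,

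$$b_1+b_2\le\int H^{-1}P\le\sqrt{\Theta b_1}.$$

Write $b_1=\Theta w^2$. Then $b_2\le\Theta w(1-w)$ with $0<w<1$, and

$$b_1^{-1}+b_2^{-1}\ge\frac{1}{\Theta w^2(1-w)}\ge\frac{27}{4\Theta}.$$

Together with Eq. (B1), this proves Eq. (5).

## Appendix C: Sensitivity with wall pumping

In this appendix the integrals, $H$ and $\psi$ refer to the core, where $R=R_{\rm sd}+R_{\rm pr}$ is constant. By Eq. (1), the polarization deficit $v=1-G$ obeys $Hv=RP$ and vanishes on the boundary. Since $P=4G/q$,

$$D\nabla^2v-\frac Rqv=-\frac Rq(G+v)=-\frac Rq.$$

Using $v$ as a weight in Eq. (2) therefore gives

$$\frac{d}{dt}\int vf=-R\int\frac fq+\frac{\gamma nB}{2}E+\int v\xi,\qquad E=\int Pv.$$

The left side drops out of a long time average, and $\int f/q$ is the quantity measured by the polarimeter. Adding the shot noise of Eq. (A1), we obtain

$$S_B=\frac{4}{\gamma^2nE^2}\left(Q[v]+\frac{R^2V}{2\mathcal DR_{\rm pr}}\right). \tag{C1}$$

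It remains to bound $Q[v]$ and $E$. With $y=\sqrt P\in[0,1]$,

$$2(1+P^2)(\sqrt P-G)=y(1-y)^2(2+y-y^3)\ge0.$$

Hence $P\ge(1-v)^2$ and $q=4G/P\le4/(1-v)$. The maximum principle gives $0\le v\le R\psi/4D\le\kappa$, where $\kappa=1.46\,\alpha$. Also $4D\int|\nabla v|^2=RE$. It follows that

$$Q[v]\le\frac{RE}{1-\kappa}+\frac{\kappa RE}{(1-\kappa)^2}=\frac{RE}{(1-\kappa)^2}. \tag{C2}$$

The lowest eigenvalue of $-\nabla^2$ in the core exceeds $2\pi^2/a^2$, and $\int|\nabla\psi|^2=J_W$. Thus $(R/4D)\int\psi^2\le\alpha J_W$. Jensen's inequality with weight $\psi/J_W$ gives

$$\int P\psi\ge\int\Big(1-\frac{R\psi}{4D}\Big)^2\psi\ge J_W(1-\alpha)^2.$$

By Cauchy–Schwarz,

$$E=R\int PH^{-1}P\ge\frac{R\,(\int P\psi)^2}{4DJ_W}\ge\frac{RJ_W}{4D}(1-\alpha)^4. \tag{C3}$$

Inserting Eq. (C2) and then Eq. (C3) in Eq. (C1) proves Eq. (6).

At 150 °C with $\mathcal D=35$ we choose $R_{\rm pr}=350$ s⁻¹. Then $\alpha=0.0746$, the bracket in Eq. (6) is $1.72+0.99$, and the prefactor is $7.39\times10^{-30}$ T²/Hz. At 96 °C the prefactor is $1.50\times10^{-28}$ T²/Hz. The bracket is 17.4 for $\mathcal D=1.6$ with $R_{\rm pr}=650$ s⁻¹, and 2.51 for $\mathcal D=35$ with $R_{\rm pr}=320$ s⁻¹.

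## Appendix D: Sensitivity with excitation counting

*Measurement of $M$.* Averaged over hyperfine oscillations, $S_z=F_z/4$ in $F=2$ and $S_z=-F_z/4$ in $F=1$. The two levels also precess in opposite senses. After a short $\pi/2$ pulse about $x$, $S_z$ therefore equals the previous value of $F_y/4$ in both levels.

A far-detuned $\sigma^+$ pulse on the D₁ line, uniform across the channel, then acquires the phase

$$\frac{\sigma\Delta}{\Gamma d^2}\sum_i\Big(\frac12-S_{z,i}\Big)=\frac{\sigma\Delta}{\Gamma d^2}\,\frac M4.$$

A reverse magnetic pulse completes the measurement. The light shift is a common rotation about $y$. Its mean can be compensated, and its variance, of order $\sqrt{\mathcal D}/N$, is negligible in the large-$N$ description used here.

Let $p$ be the scattering probability per pulse for an unpolarized atom. As in Eq. (A1), shot noise adds the variance $4N/(p\mathcal D)$ to each count.

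An atom with excitation number $m$ scatters with probability $pm/2$. Since $\langle M\rangle\le2N$, the mean number of events is at most $pN$. Scattering from a level with projection $m_F$ leaves the nucleus in $m_I=m_F+1/2$ and the electron unpolarized. During the light pulse $m=2-m_F$ in $F=2$ and $m=2+m_F$ in $F=1$. The Clebsch–Gordan coefficients give these mean-square changes of $m$:

| $m_F$ | 1 | 0 | −1 | −2 |
|---|---|---|---|---|
| $F=2$ | 2 | 1/2 | 1 | 7/2 |
| $F=1$ | 5 | 1/2 | 2 | – |

A square pulse records the time average of $M$. This differs from the value at either end of the pulse by one third of the accumulated variance, which is at most $5pN/3$ to first order in $p$. Choosing $p=\sqrt{12/(5\mathcal D)}$, the two counts together add at most

$$N\left(\frac{8}{p\mathcal D}+\frac{10p}{3}\right)<\frac{10.5\,N}{\sqrt{\mathcal D}}. \tag{D1}$$

*Noise between counts.* Let $h(\mathbf r,t)$ be the probability that an atom at $\mathbf r$ at time $t$ stays in $W$ until $\tau$, and write $h_0=h(\cdot,0)$. Then $(\partial_t+D\nabla^2)h=0$, with $h=0$ on the boundary and $h(\cdot,\tau)=1$. The probability of reaching a plane at distance $x$ within $\tau$ is ${\rm erfc}(x/2s)$. Summing over the six faces gives

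$$\int_K(1-h_0)\le\epsilon V. \tag{D2}$$

Define $X(t)=\sum_ih(\mathbf r_i,t)m_i$. Then

$$M(\tau)-M(0)=X(\tau)-X(0)-\sum_i[1-h_0(\mathbf r_i)]\,m_i(0).$$

Diffusion and spin exchange give $X$ no drift. The remaining drift is $\sum_ih\,(\gamma BS_{z,i}+R_{\rm sd}S_{y,i})$. The $R_{\rm sd}$ term produces a known offset, whose fluctuations and field dependence are of higher order in $R_{\rm sd}\tau$.

At $B=0$ the dynamics is symmetric under rotations about $y$, so the back-action of the first count does not affect the evolution of $M$. The atoms are prepared independently, and later Langevin forces are uncorrelated with the initial state. Appendix A then gives, to leading order,

$${\rm Var}[M(\tau)-M(0)]\le n\int(1-h_0)^2\langle m^2\rangle_0+n\int_0^\tau\! dt\int\Big(2D\langle m^2\rangle|\nabla h|^2+\frac{R_{\rm sd}}2h^2\Big).$$

Because $0\le m\le4$, we have $\langle m^2\rangle\le4\mu$, where $\mu=\langle m\rangle$. The mean obeys $\partial_t\mu=D\nabla^2\mu+R_{\rm sd}\langle S_y\rangle$. It vanishes on the boundary of $W$, and its initial value $\mu_0$ is 2 in $K$ and 0 elsewhere. Integration by parts gives

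$$\frac{d}{dt}\int\mu h(1-h)=-2D\int\mu|\nabla h|^2+R_{\rm sd}\int\langle S_y\rangle h(1-h).$$

Since $h(1-h)=0$ at $t=\tau$ and $\langle S_y\rangle\le1/2$,

$$2D\int_0^\tau\! dt\int\mu|\nabla h|^2\le\int\mu_0h_0(1-h_0)+\frac{R_{\rm sd}}2\int_0^\tau\! dt\int h(1-h).$$

The variance is therefore at most

$$8n\int_K(1-h_0)+\frac{nR_{\rm sd}}2\int_0^\tau\! dt\int_W(4h-3h^2)\le N\Big[8\epsilon+\frac{R_{\rm sd}\tau}{2}(3-2\chi)\Big]. \tag{D3}$$

The last step uses Eq. (D2), $4h-3h^2\le3-2h$ and $\int_Wh\ge\int_Kh_0\ge\chi V$.

*Signal.* The slope of the mean count difference with respect to $B$ is $\gamma n\int_0^\tau dt\int h\langle S_z\rangle$. Let $\phi(\mathbf r,t)$ be the probability that an atom at $\mathbf r$ started in $K$ and has stayed in $W$. In the absence of collisions such an atom has $\langle S_z\rangle=1/2$, and every other atom has $\langle S_z\rangle=0$.

A spin-exchange or spin-destruction collision has occurred with probability at most $(R_{\rm se}+R_{\rm sd})t$, and it lowers $\langle S_z\rangle$ by at most 1. Hence $2\langle S_z\rangle\ge\phi-2(R_{\rm se}+R_{\rm sd})t$. The Markov property gives $\int h\phi=\int_Kh_0\ge|K|-\epsilon V$ at all times. The slope is thus at least $\gamma N\tau\chi/2$.

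We add Eqs. (D1) and (D3), divide by the squared slope and multiply by $2\tau$. This gives Eq. (8).

The entry in Table I uses $\tau=10$ µs, $s=13.6$ µm and $g=4s$. Then $|K|/V=0.484$, $\epsilon=1.5\times10^{-4}$, $\chi=0.445$ and $R_{\rm sd}\tau=1.26\times10^{-3}$, so that $S_B\le47\,S_0$.

*Lower bound.* Consider a qubit phase rotation accompanied by depolarization that shrinks the Bloch vector by a factor $r$. The quantum Fisher information on the phase after $\nu$ uses is at most $2\nu r^2/[(1-r)(1+2r)]$ [18]. This remains true with ancillas and arbitrary intermediate operations [19].

We apply it to each electron in time steps $dt$, with phase $\gamma B\,dt$, $r=1-R_{\rm sd}dt$ and $\nu=Nt/dt$. As throughout, spin destruction is modeled as independent electron randomization. All other processes are independent of $B$ and count as intermediate operations. Letting $dt\to0$ gives $\mathcal I\le2\gamma^2Nt/(3R_{\rm sd})$, or $S_B\ge3S_0/4$. This completes the derivation of Eq. (9).
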